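\documentclass[a4paper,11pt]{article}
\usepackage{pos}

\title{Pionic depth of a finite hadron gas with arbitrary transverse flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Pions released at hadronization must cross a hadron gas on their way to the detector. The fraction $\mathcal F(p_T)$ that do so without rescattering has been put at 10--24\% for a transversely infinite gas without radial flow. We bound $\mathcal F(p_T)$ from both sides for a finite fireball in \emph{any} outward transverse expansion, using pion-number conservation, causality and an upper limit on the effective $\pi\pi$ cross section. For fast pions the lower bound needs no freeze-out time and falls only as a power of the opacity. For a radius of 7 fm, $p_T\geq0.5$ GeV and a constant effective cross section matched to the earlier values, those values become the intervals below.
\\[2mm]
\centerline{\begin{tabular}{lccc}
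\hline
Infinite gas, no transverse flow & 10\% & 16\% & 24\% \\
Finite gas, any outward flow & 20--46\% & 25--52\% & 30--60\% \\
Finite gas, ideal fluid & 20--39\% & 25--46\% & 30--54\% \\
\hline
\end{tabular}}}

\begin{document}
\maketitle

A soft pion carries direct information on hadronization only if it leaves the fireball without colliding. G\'omez Fonfr\'{\i}a, Llanes-Estrada, Su\'arez Sucunza and Torres-Rincon~\cite{GLST} computed the probability of this as $\mathcal F_B=\exp(-\int_{\tau_0}^{\tau_f}\Gamma_B\,d\tau)$, with $\Gamma_B(\tau,p_T)$ the collision rate in a Bjorken-expanding pion gas, $\tau_0\simeq3$ fm and $\tau_f\simeq11$ fm. They found 10--24\%, with a dip to 10--16\% near $p_T=0.5$ GeV. Their gas has neither an edge nor transverse flow. Tom\'a\v{s}ik and Wiedemann~\cite{TW} noted that these two features have opposite effects on a moving pion, and left them to future dynamical calculations. Here we bound their combined effect without solving for the flow. The main result is Eq.~(\ref{eq:main}).

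The only hadronic input is a limit on the isospin-averaged cross section $\sigma=\frac19\sum_I(2I+1)\sigma^{(I)}$. For numerical purposes we take the pion mass $M=138$ MeV and adopt the envelope
\begin{equation}\label{eq:env}
\sigma(s)\leq\max\left\{22,\ 14+\frac{77}{1+\xi^2}\right\}\ {\rm mb}\ ,\qquad
\xi=\frac{s-0.585\ {\rm GeV}^2}{0.12\ {\rm GeV}^2}\ .
\end{equation}
It summarizes the known partial waves~\cite{Pelaez} and is not a fit: 77 mb is the $P$-wave unitarity limit at the $\rho$, 14 mb allows for the $S$ waves beneath it, and 22 mb covers the $f_2(1270)$ region.

A probe of momentum $p$ crossing a gas with occupation number $f$ and number current $J^\mu$ accumulates the depth
\begin{equation}\label{eq:seff}
\alpha=\int\sigma_{\rm eff}\,J_\mu dx^\mu\ ,\qquad
\sigma_{\rm eff}=\frac{\int\frac{d^3q}{E_q}\,f\,\sigma(s)\sqrt{(p\cdot q)^2-M^4}}{\int\frac{d^3q}{E_q}\,f\;p\cdot q}\ .
\end{equation}
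This is the rate of~\cite{GLST} in covariant form. Flow changes $\sigma_{\rm eff}$ through the Doppler shift, so we need a bound $\sigma_{\rm eff}\leq\sigma_*$ valid for every probe momentum. For arbitrary $f$, Eq.~(\ref{eq:env}) gives $\sigma_*=91$ mb.

The bound improves if $f$ is isotropic in some local frame. Let the probe and the target have energies $M\cosh Y$ and $M\cosh\chi$ in that frame, and put $p\cdot q=M^2\cosh y$. In the rest frame of the probe, $\cosh\chi=\cosh y\cosh Y-\sinh y\sinh Y\cos\theta$. Trading $\theta$ for $\chi$ gives a convolution like that in Appendix B of~\cite{TW},
\begin{equation}
\sigma_{\rm eff}=\int_0^\infty\! dy\,W(y)\,\sigma\ ,\qquad
W(y)=\frac{\sinh^2y}{D\sinh2Y}\int_{|y-Y|}^{y+Y}\!d\chi\,f\sinh\chi\ ,
\end{equation}
where $D=\int_0^\infty d\chi\,f\sinh^2\!\chi\cosh\chi$. By Eq.~(\ref{eq:seff}), $\int W dy\leq1$. Define $h=\max_\chi\,(e^{2\chi}f\sinh\chi)/4D$. Since $\int_{y-Y}^{y+Y}e^{-2\chi}d\chi=e^{-2y}\sinh2Y$, we have $W\leq4he^{-2y}\sinh^2y\leq h$ for all $Y$. Therefore
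\begin{equation}
\sigma_{\rm eff}\leq22\ {\rm mb}+h\,\Sigma\ ,\qquad \Sigma=\int dy\,\max(\sigma-22\ {\rm mb},0)\ .
\end{equation}
Only $\xi^2<69/8$ contributes to $\Sigma$. There $dy=ds/\sqrt{s(s-4M^2)}\leq1.02\,\epsilon\,d\xi/(1+\epsilon\xi)$ with $\epsilon=0.2194$, and the even part of $1/(1+\epsilon\xi)$ is at most $1+0.083\,\xi^2$. On that interval the zeroth and second moments of $77/(1+\xi^2)-8$ are 144.4 and 126, so $\Sigma<35$ mb. Hence
\begin{equation}\label{eq:50}
\sigma_*=50\ {\rm mb}\qquad\mbox{for every locally isotropic spectrum with } h\leq0.8\ .
\end{equation}
For a Boltzmann spectrum with any chemical potential, the maximum in $h$ lies at $(M/T)\sinh\chi=2+\coth\chi$, which gives $h=0.72$, $0.76$ and $0.79$ at $T=170$, $120$ and $100$ MeV. Bose statistics at zero chemical potential lowers these values slightly.

We turn to the expansion, which we take to be boost invariant and symmetric under reflection of the beam axis. Write $N=\tau J^\tau$ and ${\bf j}=\tau{\bf J}_\perp$, functions of $\tau$ and of the transverse position ${\bf X}$. Elastic collisions conserve pion number and the current is causal, so
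\begin{equation}\label{eq:cont}
\partial_\tau N+\nabla\cdot{\bf j}=0\ ,\qquad|{\bf j}|\leq N\ .
\end{equation}
At $\tau_0$ the gas uniformly fills a disc of radius $R$, with $N=N_0=n_0\tau_0$ and azimuthally isotropic momenta. We assume two things about its later history.
\begin{itemize}
\item[(a)] It does not contract: the net flux of ${\bf j}$ out of each circle centred on the axis is non-negative.
\item[(b)] The influence of the edge travels no faster than light. The core $|{\bf X}|<R_c(\tau)=\max(R-\tau+\tau_0,0)$ then evolves like the infinite gas, with $N=N_0$, ${\bf j}=0$ and $d\alpha/d\tau=\Gamma_B$.
\end{itemize}
The undisturbed core is familiar from hydrodynamics~\cite{Bjorken,Baym}. No equation of state, viscosity, velocity profile or azimuthal symmetry of the flow is assumed.

A midrapidity probe born at transverse position ${\bf x}$ and longitudinal position $z$ moves in a transverse direction ${\bf n}$ with speed $v=p_T/m_T$. Its path is ${\bf X}={\bf x}+\ell\,{\bf n}$, where
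\begin{equation}
\ell(\tau)=v\,[t(\tau)-t(\tau_0)]\ ,\qquad t=\sqrt{\tau^2+z^2}\ ,\qquad\dot\ell=v\tau/t\leq1\ ,
\end{equation}
and dots denote $d/d\tau$. The escaping fraction is $\mathcal F=\langle e^{-\alpha}\rangle$, averaged over ${\bf x}$ and ${\bf n}$ at fixed $p_T$ and $z$. Put $\kappa_*=\sigma_*N_0$. Using the exact rate inside the core and $\sigma_{\rm eff}\leq\sigma_*$ outside it,
\begin{equation}\label{eq:split}
\alpha\leq\sigma_*C-\int_{\rm core}\!d\tau\left(\frac{\kappa_*}{\tau}-\Gamma_B\right)\ ,\qquad
C=\int_{\tau_0}^{\tau_f}\frac{d\tau}{\tau}\,\big(N-\dot\ell\,{\bf n}\cdot{\bf j}\big)\ .
\end{equation}

The column density $C$ along a single path depends on the unknown flow. However, Eq.~(\ref{eq:cont}) controls an average of $C$ weighted towards the probes most likely to escape. For $k>0$ let $\langle\cdot\rangle_k$ be the average with the extra weight $e^{k{\bf n}\cdot{\bf x}}/\zeta$, where $\zeta=2I_1(kR)/kR$ and $I_m$ are the modified Bessel functions. Jensen's inequality, used as in the Gibbs--Bogoliubov variational principle, gives
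\begin{equation}\label{eq:jensen}
\mathcal F=\zeta\big\langle e^{-\alpha-k{\bf n}\cdot{\bf x}}\big\rangle_k\geq e^{-S(kR)-\langle\alpha\rangle_k}\ ,\qquad
S(w)=\frac{wI_2(w)}{I_1(w)}-\ln\frac{2I_1(w)}{w}\ .
\end{equation}

To bound $\langle C\rangle_k$, introduce the moment
\begin{equation}
Z(\tau)=\frac{1}{\pi R^2\zeta N_0}\int d^2X\,N\,I_0(k|{\bf X}|)\ ,\qquad
I_0(k|{\bf X}|)=\int\frac{d{\bf n}}{2\pi}\,e^{k{\bf n}\cdot{\bf X}}\ .
\end{equation}
It starts at $Z(\tau_0)=1$. By Eq.~(\ref{eq:cont}), $\dot Z$ is the same integral with $NI_0$ replaced by ${\bf j}\cdot\nabla I_0$. Since $I_0$ is increasing, (a) implies $Z\geq1$. Now change variable from ${\bf x}$ to ${\bf X}$ in $\langle C\rangle_k$. The integrand is non-negative, because $|{\bf j}|\leq N$ and $\dot\ell\leq1$, so extending the integral to the whole plane can only increase it:
\begin{align}
\frac{\langle C\rangle_k}{N_0}
&\leq\int_{\tau_0}^{\tau_f}\frac{d\tau}{\tau}\int\frac{d{\bf n}}{2\pi}\int\frac{d^2X}{\pi R^2\zeta N_0}\,e^{k({\bf n}\cdot{\bf X}-\ell)}\big(N-\dot\ell\,{\bf n}\cdot{\bf j}\big)
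=\int_{\tau_0}^{\tau_f}\frac{d\tau}{\tau}\,e^{-k\ell}\Big(Z-\frac{\dot\ell}{k}\dot Z\Big)\nonumber\\
&=\int_{\tau_0}^{\tau_f}\frac{d\tau}{\tau}\,e^{-k\ell}
-\left.\frac{\dot\ell\,e^{-k\ell}}{k\tau}(Z-1)\right|_{\tau_f}
+\int_{\tau_0}^{\tau_f}d\tau\,e^{-k\ell}(Z-1)\left[\frac{1-\dot\ell^2}{\tau}-\frac{v\tau}{kt^3}\right].\label{eq:parts}
\end{align}
The last step is an integration by parts, with $\dot\ell/\tau=v/t$. The flow enters only through $Z-1\geq0$. The boundary term is never positive, and neither is the last integral provided that
\begin{equation}\label{eq:k}
k\,t\left(1-v^2+z^2/\tau^2\right)\leq v\qquad\mbox{for }\tau_0\leq\tau\leq\tau_f\ .
\end{equation}
At $z=0$ this reads $k\tau_f\leq p_Tm_T/M^2$. Under this condition both flow-dependent terms can be dropped.

The core term in Eq.~(\ref{eq:split}) can be averaged exactly. The probes in the core at time $\tau$ are those with $|{\bf x}+\ell{\bf n}|<R_c$. This disc of birth points lies inside the initial one, since $\ell\leq\tau-\tau_0$. Its probability is therefore $R_c^2/R^2$ without the weight, and $e^{-k\ell}Q$ with it, where
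\begin{equation}
Q(\tau)=\frac{R_c\,I_1(kR_c)}{R\,I_1(kR)}\ .
\end{equation}
The core also limits $\mathcal F$ from above. Its boundary recedes at least as fast as a probe moves, so no probe re-enters it. The time $u$ spent inside thus has density $2(R-u)/R^2$, and $\alpha$ is at least the depth accumulated during that time.

Collecting these results, every expansion obeying Eq.~(\ref{eq:cont}), (a) and (b), with $\sigma_{\rm eff}\leq\sigma_*$, satisfies
\begin{equation}\label{eq:main}
\boxed{\begin{aligned}
\mathcal F(p_T)&\geq\exp\left\{-S(kR)-\int_{\tau_0}^{\tau_f}d\tau\,e^{-k\ell}\left[Q\,\Gamma_B(\tau,p_T)+(1-Q)\frac{\kappa_*}{\tau}\right]\right\},\\
\mathcal F(p_T)&\leq\int_0^Rdu\,\frac{2(R-u)}{R^2}\exp\left\{-\int_{\tau_0}^{\min(\tau_0+u,\,\tau_f)}d\tau\,\Gamma_B(\tau,p_T)\right\}
\end{aligned}}
\end{equation}
for every $k$ allowed by Eq.~(\ref{eq:k}). Both bounds tend to the formula of~\cite{GLST} as $R\to\infty$ with $kR\to0$.

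The upper bound is tighter for an ideal fluid, whose core shrinks only at the speed of sound $c_s$~\cite{Baym}. Take $z=0$, $v\geq c_s$ and $d=(1+c_s)u/2$. A probe born within a distance $R-d$ of the point $-d\,{\bf n}$ has, after any time $u'\leq u$,
\begin{equation}
|{\bf X}|<R-d+|vu'-d|\leq R-c_su'\ .
\end{equation}
It follows that a fraction of at least $(1-d/R)^2$ stays in the core for a time $u$. The upper bound in Eq.~(\ref{eq:main}) then holds with $R$ replaced by $2R/(1+c_s)$.

For numbers we take a gold-sized radius $R=7$ fm and, from~\cite{GLST}, $T_0=170$ MeV, $\tau_0=3$ fm and $c_s^2=0.27$. The Bose gas then has $N_0=0.562$ fm$^{-2}$, so that $\kappa_*<2.82$ for 50 mb and $\kappa_*<5.13$ for 91 mb. We do not recompute the time dependence of the rate of~\cite{GLST}. We model it as $\Gamma_B=\kappa_B/\tau$ and fix $\kappa_B$ by $(3/11)^{\kappa_B}=\mathcal F_B$.

At $z=0$ and $p_T=0.5$ GeV ($v=0.964$) we choose $k=1/v\tau_0=0.346$ fm$^{-1}$, which Eq.~(\ref{eq:k}) allows for any $\tau_f\leq39$ fm. With $E_1$ the exponential integral,
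\begin{equation}
S(kR)<0.543\ ,\qquad\int_{\tau_0}^\infty\frac{d\tau}{\tau}e^{-k\ell}=e\,E_1(1)<0.597\ ,\qquad\int_{\tau_0}^{\tau_0+R}\frac{d\tau}{\tau}e^{-k\ell}Q>0.30\ ,
\end{equation}
the last integral being 0.305 by Simpson's rule. For $11\leq\tau_f/{\rm fm}\leq39$, Eq.~(\ref{eq:main}) becomes
\begin{equation}\label{eq:num}
e^{-0.543-0.30\,\kappa_B-0.297\,\kappa_*}\ \leq\ \mathcal F\ \leq\
2\,\frac{(1+a)^{2-\kappa_B}-1-(2-\kappa_B)a}{(1-\kappa_B)(2-\kappa_B)\,a^2}\ ,\qquad a=\frac{R}{\tau_0}\ .
\end{equation}
Raising $v$ at fixed $k$ increases $\ell$ and relaxes Eq.~(\ref{eq:k}), so this holds for all $p_T\geq0.5$ GeV, each with its own $\kappa_B$. For the ideal fluid $a=3.07$, and truncating the depth at $\tau_f$ adds less than $0.001$ to the upper bound. Table~\ref{tab} lists the values.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\hline
$\mathcal F_B$, as quoted in~\cite{GLST} & 10\% & 16\% & 24\% \\
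$\kappa_B$ & 1.772 & 1.410 & 1.098 \\
\hline
Lower bound, $\sigma_{\rm eff}$ never above its core value ($\kappa_*=\kappa_B$) & 20\% & 25\% & 30\% \\
Lower bound, locally thermal gas ($\sigma_*=50$ mb) & 14\% & 16\% & 18\% \\
Lower bound, arbitrary $f$ outside the core ($\sigma_*=91$ mb) & 7\% & 8\% & 9\% \\
\hline
Upper bound, any expansion & 46\% & 52\% & 60\% \\
Upper bound, ideal fluid & 39\% & 46\% & 54\% \\
\hline
\end{tabular}
\caption{\label{tab}Bounds on the escaping fraction for $R=7$ fm, $z=0$ and $p_T\geq0.5$ GeV, rounded outwards.}
\end{table}

At equal effective cross section, a fraction of 10\% is at least doubled, whatever the flow. It stays above 14\% even if the flow shifts the thermal gas outside the core to the most unfavourable point of the $\rho$ resonance. Away from the dip such a shift matters more, and the second row of bounds does not exclude a fraction below 24\%. The model for $\Gamma_B$ can also be avoided, since $\Gamma_B\leq\kappa_*/\tau$ always. Setting $\kappa_B=\kappa_*=2.82$ gives $\mathcal F>10.7\%$ for any gas covered by Eq.~(\ref{eq:50}). The infinite-gas formula with the same limit on the cross section guarantees only 2.5\%.

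The first row of bounds is close to the best possible. A cylinder that stays at rest with constant $\sigma_{\rm eff}$ satisfies all our hypotheses. This is the model of Grassi, Hama and Kodama~\cite{GHK}, in which a probe reaching the edge at $\tau_{\rm out}$ survives with probability $(\tau_0/\tau_{\rm out})^{\kappa_B}$. The distance $2Rw$ to the edge has density $\frac4\pi\sqrt{1-w^2}\leq\frac4\pi(1-w^2/2)$ in $w$. For $\kappa_B=1.772$, $p_T=0.5$ GeV and $\tau_f\geq18$ fm,
\begin{equation}
\mathcal F_{\rm static}\leq\frac4\pi\int_0^1dw\,\frac{1-w^2/2}{(1+2Rw/v\tau_0)^{\kappa_B}}<0.24\ .
\end{equation}
No bound covering the same expansions and freeze-out times can therefore replace our 20\% by 24\%.

The first row also depends little on the chosen kinematics. For $0.3\leq p_T/{\rm GeV}\leq0.5$ and $\tau_f=11$ fm, $k=1/v\tau_0$ is still allowed and $S<0.60$, so the lower bound keeps at least 94\% of its value. For probes born at $z=\tau_0\sinh\eta_0$, use
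\begin{equation}
\int_{\tau_0}^\infty\frac{d\tau}{\tau}\,e^{-k\ell}=\int_0^\infty k\,d\ell\,e^{-k\ell}\ln\frac{\tau}{\tau_0}\ ,\qquad
\frac{\tau}{\tau_0}\leq\Big(1+\frac{\ell}{v\tau_0}\Big)\cosh\frac{\eta_0}{2}\ .
\end{equation}
The lower bound is then multiplied by no less than $[\cosh(\eta_0/2)]^{-\kappa_B}$, which exceeds 0.89 for $|\eta_0|\leq0.7$, about the thermal width at $p_T=0.5$ GeV. Equation~(\ref{eq:k}) holds in this range for $p_T\geq0.5$ GeV and $\tau_f=11$ fm; its left side is convex in $\tau$, so only the endpoints need checking.

The dependence on the opacity changes qualitatively. In the limit $v=1$, at $z=0$, Eq.~(\ref{eq:k}) allows every $k$ and every $\tau_f$, including $\tau_f=\infty$. Let $\lambda=1/\sigma_*n_0$ and choose $k=2/(3\lambda)$. The integral in the lower bound of Eq.~(\ref{eq:main}) is at most $\kappa_*/k\tau_0=3/2$, and $S(w)=\frac32\ln w-\frac32+\frac12\ln\frac\pi2+O(1/w)$. Thus
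\begin{equation}
\mathcal F\ \geq\ e^{-3/2-S(2R/3\lambda)}=\sqrt{\frac2\pi}\left(\frac{3\lambda}{2R}\right)^{3/2}\big[1+O(\lambda/R)\big]\ .
\end{equation}
The infinite-gas fraction falls exponentially with the density and, at constant cross section, vanishes as $\tau_f\to\infty$. No outward flow can reproduce either feature in a finite fireball.

The percentages above refer to the pure pion gas of~\cite{GLST}. With $R=7$ fm it holds only about 87 pions per unit rapidity, so they are not predictions for measured events. Like that work, we omit other hadrons and final-state Bose factors. The lower bound does extend to any initial profile and any initial outward flow, because Eqs.~(\ref{eq:jensen})--(\ref{eq:parts}) use the disc only as a trial ensemble. One sets $Q=0$ and $N_0=\int d^2X\,N(\tau_0,{\bf X})I_0(k|{\bf X}|)/(\pi R^2\zeta)$, and replaces $S$ by the relative entropy of the trial ensemble with respect to the actual distribution of $({\bf x},{\bf n})$.

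In conclusion, conservation of pion number and causality fix the escaping fraction of this gas to within a factor of about two at constant effective cross section, and place it above the estimate of~\cite{GLST}. Earlier analytic work treated a cylinder without transverse flow~\cite{GHK}, or particular expansion laws~\cite{TW,Sinyukov,Knoll}. Transport simulations~\cite{Nonaka,Bierlich} count collisions with a more complete set of hadrons, but for one dynamical model at a time. To our knowledge Eq.~(\ref{eq:main}) is the first two-sided bound on the escaping fraction that holds for all outward transverse flows.

\end{document}
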